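\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\W}{{\mathcal W}}

\begin{document}

\title{Quantum codes, quantum Ramsey numbers and inscribed
cross-polytopes via equivariant topology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
First, we prove that any $m$ Hermitian forms on $\C^n$ are
simultaneously scalar on a subspace of dimension at least $n/(3m+3)$.
This order of magnitude is best possible. It replaces the order $n/m^2$
in the theorem of Knill, Laflamme and Viola on quantum codes for
arbitrary noise. The proof rests on the non-existence of an equivariant
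map from a space of orthonormal frames to a sphere. For two-dimensional
subspaces we find the exact threshold, $n=m+2$.

Second, we deduce that Weaver's quantum Ramsey number has order $k^3$.
Weaver's upper bound was $8k^{11}$.

Finally, using another space of frames, we inscribe a regular
cross-polytope in every smoothly embedded $(d-1)$-sphere in $\R^d$ when
$d$ is a power of two.

\vskip.4cm
\noindent{\bf Keywords and phrases:} sections of ellipsoids, higher rank
numerical range, quantum codes, operator systems, inscribed polytopes,
equivariant maps, Euler class

\vskip.4cm
\noindent{\bf 2020 Mathematics Subject Classification.}
Primary: 15A60; Secondary: 05D10, 52A20, 55M20, 81P73
\end{abstract}

\section{Introduction}
\label{introduction}

Every ellipsoid in $\R^3$ has a circular central section, and every
ellipsoid in $\R^{2k-1}$ has a $k$-dimensional central section which is
a ball. Our main subject is the same question for several ellipsoids at
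once.

Let $\F$ be $\R$ or $\C$, and let $A_1,\dots,A_m$ be self-adjoint
operators on $\F^n$. The {\em compression} of an operator $A$ to a
subspace $L$ is $P_LA|_L$, where $P_L$ is the orthogonal projection onto
$L$. We call $L$ {\em round} if all the $A_a$ compress to scalar
operators on $L$. Let $N_\F(k,m)$ be the least $n$ such that every
$m$-tuple on $\F^n$ has a round subspace of dimension $k$. The problem
is to find how $N_\F(k,m)$ grows.

For $\F=\C$ this is the existence problem for quantum error-correcting
codes. By \cite{kl}, a subspace corrects a set $\mathcal E$ of errors
exactly when all the operators $E^*E'$, with $E,E'\in\mathcal E$,
compress to scalars on it. In matrix analysis the same problem asks when
the joint rank-$k$ numerical range is non-empty.

Knill, Laflamme and Viola \cite{klv} construct a round subspace in two
steps. They choose greedily a subspace on which the compressions are
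simultaneously diagonal, and then apply Tverberg's theorem to the
diagonal entries. Each step loses a factor of about $m$ in the
dimension. In the form given by Li and Poon \cite{lp}, the result is
$$N_\C(k,m)\le (k-1)(m+1)^2 .$$
As far as we know, no general bound of smaller order has been found. The
known lower bound is linear in $m$. It is attained for $m=1$, and also
for $m=2$, where Li, Poon and Sze \cite{lps} showed that
$N_\C(k,2)=3k-2$. For the real problem and its analogue for forms of
higher degree, cf.\ Dol'nikov and Karasev \cite{dk}.

We determine the order of magnitude for all $k$ and $m$.

\begin{theorem}
\label{round}
Let $k\ge2$, $m\ge1$, and let $q$ be the least prime power with
$q\ge k$. Then
\begin{align*}
(k-1)(m+1)+1&\le N_\C(k,m)\le (q-1)(\tfrac32m+1)+1,\\
(k-1)(m+1)+1&\le N_\R(k,m)\le (q-1)(2m+1)+1 .
\end{align*}
\end{theorem}

Here $q\le 2k-2$, as one sees from the powers of two, and $q=(1+o(1))k$
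by the prime number theorem. So both numbers have order $km$.

\begin{corollary}
\label{codes}
Let $\mathcal E$ be any set of operators on $\C^n$, and let $D$ be the
dimension of the span of $I$ and the products $E^*E'$, where
$E,E'\in\mathcal E$. Then some code of dimension at least $n/(3D)$
corrects $\mathcal E$.
\end{corollary}

Thus a bound of Gilbert--Varshamov type holds with no assumption on the
structure of the noise. One cannot guarantee more than
$\lceil n/D\rceil$. For codes carrying one qubit we have the exact
answer.

\begin{theorem}
\label{qubit}
$N_\C(2,m)=m+2$ for every $m\ge1$.
\end{theorem}

Our second topic is a Ramsey problem. An {\em operator system} is a
complex linear space $\V$ of operators on $\C^n$ which contains $I$ and
is closed under adjoints. A $k$-dimensional subspace $L$ is a
{\em $k$-clique} if every operator on $L$ is the compression of an
element of $\V$. It is a {\em $k$-anticlique} if all these compressions
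are scalar. Let $R(j,k)$ be the least $n$ such that every operator
system on $\C^n$ has a $j$-clique or a $k$-anticlique. Weaver's quantum
Ramsey theorem \cite{weaver1} says that $R(k,k)\le 8k^{11}$. The case
$j=2$ is studied in \cite{ak}. We find the order of $R(j,k)$ for all $j$
and $k$.

\begin{theorem}
\label{ramsey}
Let $j,k\ge2$, and let $q$ be the least prime power with $q\ge k$. Then
$$(k-1)(j^2-1)+1\le R(j,k)\le (q-1)(\tfrac32j^2-2)+2j-1 .$$
In particular, $(1-o(1))k^3\le R(k,k)\le(\frac32+o(1))k^3$.
\end{theorem}

Our approach resembles that of Hausel, Makai and Sz\H ucs \cite{hms}. To
inscribe a cube in a symmetric convex body, they evaluate an even
function on the four diagonals of a rotating cube. If the four values
were never equal, there would be an equivariant map from $SO(3)$ to the
unit sphere of $W_4$, where
$$W_q=\{t\in\R^q\mid t_1+\dots+t_q=0\}.$$
A characteristic class excludes this map, and they compute the class by
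using an ellipsoid as a test body.

We let the given ellipsoids define the space of frames. Put $A_0=I$, and
let $X_q$ consist of the $q$-tuples $(u_1,\dots,u_q)$ of unit vectors in
$\F^n$ such that
\begin{equation}
\label{conjugate}
\langle A_au_i,u_l\rangle=0\qquad(0\le a\le m,\ i\ne l).
\end{equation}
These are the frames of common principal axes of $q$-dimensional
sections. If $q=p^\alpha$ with $p$ prime, we identify the indices with
the elements of $G=(\Z_p)^\alpha$. Then $G$ acts on $X_q$ and on $W_q$
by translating the indices. We write $S(W_q^m)$ for the unit sphere in
the sum of $m$ copies of $W_q$.

\begin{proposition}
\label{nomap}
Let $q=p^\alpha$ and $\delta=\dim_\R\F$. If $n>(q-1)(m+1+m/\delta)$,
then no continuous map $X_q\to S(W_q^m)$ is $G$-equivariant.
\end{proposition}

The space $X_q$ may be singular, and its topology depends on the
operators. The point of the proof is that its cohomology in low degrees
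does not depend on them.

Our last topic is the analogue in $\R^d$ of the inscribed square
problem: does every smoothly embedded $S^{d-1}$ contain the vertices of
a regular cross-polytope? For $d=3$ cf.\ Problem 11.5 of \cite{kw}. The
answer is positive for $d=2$ by Schnirelmann, for smooth convex surfaces
in $\R^3$ by Makeev, and for odd prime powers $d$ by Karasev
\cite{karasev}, where the history can be found. We add the remaining
prime powers, starting with $d=4$. Here a test ellipsoid is used just as
in \cite{hms}.

\begin{theorem}
\label{cross}
Let $d\ge2$ be a power of two, and let $\Omega\subset\R^d$ be a compact
domain with $C^1$ boundary and odd Euler characteristic. Then
$\partial\Omega$ contains the $2d$ vertices of a regular cross-polytope.
In particular, so does every $C^1$-embedded $(d-1)$-sphere in $\R^d$.
\end{theorem}

Section~\ref{sections} contains the proofs of Proposition~\ref{nomap},
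Theorem~\ref{round} and Corollary~\ref{codes}. Theorems~\ref{qubit},
\ref{ramsey} and \ref{cross} are proved in Sections~\ref{planes},
\ref{cliques} and \ref{crosses}, respectively.

\section{Round subspaces: proof of Theorem~\ref{round}}
\label{sections}

Let $q=p^\alpha$, $G=(\Z_p)^\alpha$ and
$$s=m(q-1)=\dim W_q^m .$$
Cohomology has coefficients in $\Z_p$. For a $G$-space $X$ we put
$H_G^*(X)=H^*(EG\times_GX)$. The spaces $X$ that we use are compact real
algebraic sets, so their singular and Alexander--Spanier cohomology
agree.

We need two lemmas. The first is standard. It underlies the topological
Tverberg theorem for prime powers, cf.\ \cite{volovikov}; for primes see
\cite{bss}.

\begin{lemma}
\label{euler}
If the natural map $H^s(BG)\to H^s_G(X)$ is injective, then every
continuous equivariant map $X\to W_q^m$ has a zero.
\end{lemma}

\begin{proof}
The representation $W_q^m$ has no non-zero fixed vector. For $p=2$ it is
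therefore a sum of non-trivial real characters, and for odd $p$ it is a
sum of non-trivial complex characters. The mod $p$ Euler class of each
summand is a non-zero linear form in the polynomial subring
$\Z_p[t_1,\dots,t_\alpha]$ of $H^*(BG)$. Here the $t_i$ have degree $1$
for $p=2$, and degree $2$ otherwise. The Euler class $e\in H^s(BG)$ of
$W_q^m$ is the product of these forms, so $e\ne0$.

An equivariant map without zeros gives a nowhere vanishing section of
the associated vector bundle over $EG\times_GX$. Then the image of $e$
in $H^s_G(X)$ is zero, contrary to the hypothesis.
\end{proof}

We recall the Vietoris--Begle theorem (\cite{spanier}, Theorem 6.9.15).
Let $\pi:Y\to Z$ be a continuous surjection of compact Hausdorff spaces,
and suppose that the reduced cohomology of every fibre vanishes in
degrees less than $s$. Then $\pi^*:H^i(Z)\to H^i(Y)$ is an isomorphism
for $i<s$. The map $\pi$ need not be a fibration.

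\begin{lemma}
\label{acyclic}
If $n>(q-1)(m+1+m/\delta)$, then $X_q$ is non-empty and
$\widetilde H^i(X_q)=0$ for $i<s$.
\end{lemma}

\begin{proof}
Put $r=n-(q-1)(m+1)$. The hypothesis says that $\delta r>s$, hence
$\delta r-1\ge s\ge1$.

For $0\le h\le q$ let $X_h$ be the space of $h$-tuples of unit vectors
satisfying (\ref{conjugate}). Thus $X_0$ is a point. For $h<q$ let
$\pi_h:X_{h+1}\to X_h$ forget the last vector. As the $A_a$ are
self-adjoint, condition (\ref{conjugate}) is symmetric in $i$ and $l$.
So the fibre over $(u_1,\dots,u_h)$ is the unit sphere of the subspace
$$\{A_au_i\mid 0\le a\le m,\ 1\le i\le h\}^\perp .$$
The dimension of this subspace over $\F$ may jump, but it is always at
least $n-h(m+1)\ge r$. Hence every fibre is a sphere of dimension at
least $\delta r-1\ge s$. In particular $\pi_h$ is onto, and by the
Vietoris--Begle theorem it induces isomorphisms in degrees less than
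$s$. We compose these for $h=0,\dots,q-1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{nomap}]
Consider the spectral sequence of the bundle $EG\times_GX_q\to BG$. By
Lemma~\ref{acyclic}, its row $0$ is $H^*(BG)$, and its rows
$1,\dots,s-1$ vanish. A differential arriving at the position $(s,0)$
starts at $(s-b,b-1)$ for some $2\le b\le s$, so it is zero. Therefore
$H^s(BG)\to H^s_G(X_q)$ is injective, and Lemma~\ref{euler} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{round}]
Let $n>(q-1)(m+1+m/\delta)$. For $1\le a\le m$ define $f_a:X_q\to W_q$
by projecting the vector
$$(\langle A_au_1,u_1\rangle,\dots,\langle A_au_q,u_q\rangle)\in\R^q$$
orthogonally onto $W_q$. The map $f=(f_1,\dots,f_m)$ is equivariant. It
has a zero, since otherwise $f/\|f\|$ would contradict
Proposition~\ref{nomap}.

Let $(u_1,\dots,u_q)$ be a zero. By (\ref{conjugate}), this is an
orthonormal basis of its span $L$, and in this basis the compression of
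each $A_a$ to $L$ is diagonal. Since $f_a$ vanishes, the diagonal
entries are equal. Thus $L$ is round, and so is each of its
$k$-dimensional subspaces. Taking $\delta=2$ and $\delta=1$ gives the
two upper bounds.

The lower bounds come from a known example. Write $\F^{(k-1)(m+1)}$ as
an orthogonal sum of $m+1$ subspaces of dimension $k-1$, with
projections $P_0,\dots,P_m$. Suppose that $L$ has dimension $k$ and is
round for $P_1,\dots,P_m$. Then it is also round for
$P_0=I-P_1-\dots-P_m$. The compression of each $P_a$ is scalar and has
rank less than $k$, so it is zero. This is impossible, because the
compressions add up to the identity.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{codes}]
The span in question is closed under adjoints, so it has a basis
consisting of $I$ and $m=D-1$ Hermitian operators. Put $x=2n/(3D-1)$. If
$D=1$ we take the whole space, and if $x\le1$ we take any line.
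Otherwise let $q\ge2$ be the largest power of two less than $x+1$. Then
$n>(q-1)(\frac32m+1)$, so there is a round subspace of dimension
$q\ge(x+1)/2>n/(3D)$.
\end{proof}

\paragraph{\it Remark.}
One of Weaver's quantum Tur\'an problems \cite{weaver2} asks for the
largest $T$ such that every operator system on $\C^n$ of dimension at
most $T$ has a $k$-anticlique, where $2\le k\le n$. His lower and upper
bounds have orders $\sqrt{n/k}$ and $n/k$. Theorem~\ref{round} gives
$$\left\lfloor\frac{2n}{3(q-1)}\right\rfloor\le T<\frac n{k-1},$$
so the true order is $n/k$.

\paragraph{\it Remark.}
It is essential to treat the diagonal and off-diagonal equations
separately. Taken together, they form a section of $m$ copies of the
bundle of traceless Hermitian forms over the complex Grassmannian. This
bundle acquires a trivial summand on the flag manifold, so its Euler
class is zero by the splitting principle.

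\section{Round planes: proof of Theorem~\ref{qubit}}
\label{planes}

For two vectors, the equations (\ref{conjugate}) become holomorphic
after one of the vectors is conjugated. This lets us replace
Lemma~\ref{acyclic} by the argument of the Lefschetz hyperplane theorem.
We use the theorem of Andreotti and Frankel: a smooth complex affine
variety of complex dimension $c$ has no homology in degrees above $c$
(\cite{milnor}, \S7). In this section $q=2$, $G=\Z_2$, and the
coefficients are in $\Z_2$.

\begin{proof}[Proof of Theorem~\ref{qubit}]
The lower bound is contained in Theorem~\ref{round}. Let $n=m+2$ and
$M=\C P^{m+1}\times\C P^{m+1}$, and put
$$X=\{([u],[v])\in M\mid\langle A_au,v\rangle=0
\mbox{ for }0\le a\le m\}.$$
The group $G$ acts on $M$ by exchanging the factors, and it preserves
$X$.

In the coordinates $(u,\bar v)$ each expression $\langle A_au,v\rangle$
is complex bilinear, so it is a linear form in the Segre embedding of
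$M$. Let $U_a\subset M$ be the set where it does not vanish. Every
intersection of some of the sets $U_0,\dots,U_m$ is either empty or a
smooth affine variety of complex dimension $2m+2$. So it has no homology
above degree $2m+2$. By the Mayer--Vietoris sequence and induction on
the number of sets, the union $M\setminus X=U_0\cup\dots\cup U_m$ has no
homology above degree $3m+2$. Duality in the closed $(4m+4)$-manifold
$M$ now gives
$$H^i(M,X)\cong H_{4m+4-i}(M\setminus X)=0\qquad(i\le m+1).$$

The spectral sequence of the pair over $BG$ shows that $H^m_G(M,X)=0$.
Hence $H^m_G(M)\to H^m_G(X)$ is injective. The map $H^m(BG)\to H^m_G(M)$
is injective too, because $G$ has a fixed point in $M$. By
Lemma~\ref{euler}, the equivariant map $X\to\R^m\cong W_2^m$ given on
unit representatives by
$$([u],[v])\mapsto
\bigl(\langle A_au,u\rangle-\langle A_av,v\rangle\bigr)_{a=1}^m$$
has a zero. At this zero, $u$ and $v$ span a round plane.
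\end{proof}

\paragraph{Question.}
Is $N_\C(k,m)=(k-1)(m+1)+1$ for all $k$ and $m$? This is now known for
$k=2$ and for $m\le2$. In the other cases we have determined the order
of magnitude, but not the constant.

\section{Cliques and anticliques: proof of Theorem~\ref{ramsey}}
\label{cliques}

An operator system of dimension less than $j^2$ clearly has no
$j$-clique. The next lemma shows that the converse holds once a few
directions are discarded.

\begin{lemma}
\label{small}
Let $n\ge 2j-1$, and let $\V$ be an operator system on $\C^n$ with no
$j$-clique. Then there is a subspace $E$ of codimension at most $2(j-1)$
such that the compressions of the elements of $\V$ to $E$ form a space
of dimension at most $j^2-1$.
\end{lemma}

\begin{proof}
For complex $n\times j$ matrices $Y$ and $Z$, with columns $y_a$ and
$z_b$, consider the linear map
$$T_{Y,Z}:\V\to\C^{j\times j},\qquad A\mapsto Y^{\top}AZ .$$
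It is not onto when $Y=\bar Z$. This is clear if $Z$ has rank less than
$j$, and otherwise it says that the column space of $Z$ is not a clique.
The minors of order $j^2$ of $T_{Y,Z}$ are therefore polynomials in
$(Y,Z)$ that vanish whenever $Y=\bar Z$. Such polynomials vanish
identically. So $T_{Y,Z}$ is never onto.

Fix a pair $(Y,Z)$ at which the rank of $T_{Y,Z}$ is maximal. Its kernel
$\V_0$ has codimension at most $j^2-1$ in $\V$. Near this pair the rank
is constant, so the annihilators of the images form a holomorphic vector
bundle of positive rank. A local section of this bundle gives
holomorphic functions $\gamma_{ab}$ of $(Y,Z)$, not all zero at the
chosen pair, with
\begin{equation}
\label{relation}
\sum_{a,b=1}^j\gamma_{ab}(Y,Z)\,y_a^{\top}Az_b=0
\qquad\mbox{for all }A\in\V .
\end{equation}
After renumbering the columns of $Y$ and of $Z$, and dividing by a
non-vanishing coefficient, we may assume that $\gamma_{11}\equiv1$.

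Let $\partial_\xi$ denote differentiation with respect to $z_1$ in the
direction $\xi\in\C^n$, and $\partial'_\eta$ differentiation with
respect to $y_1$ in the direction $\eta\in\C^n$. Applying both to
(\ref{relation}) at the chosen pair, we get
\begin{align*}
\eta^{\top}A\xi
&+\sum_{b=2}^j(\partial_\xi\gamma_{1b})\,\eta^{\top}Az_b
+\sum_{a=2}^j(\partial'_\eta\gamma_{a1})\,y_a^{\top}A\xi\\
&+\sum_{a,b=1}^j(\partial_\xi\partial'_\eta\gamma_{ab})\,
y_a^{\top}Az_b=0 .
\end{align*}
For $A\in\V_0$ the last sum vanishes. Define
$$E=\{\xi\in\C^n\mid\partial_\xi\gamma_{1b}=0\mbox{ and }
\partial'_{\bar\xi}\gamma_{a1}=0\mbox{ for }2\le a,b\le j\}.$$
This is a complex subspace of codimension at most $2(j-1)$. For
$\xi,\zeta\in E$ and $\eta=\bar\zeta$ the other two sums vanish as well.
Hence $\zeta^*A\xi=0$ for all $A\in\V_0$. So compression to $E$
annihilates $\V_0$, which proves the lemma.
\end{proof}

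\begin{proof}[Proof of Theorem~\ref{ramsey}]
Put $N=N_\C(k,j^2-2)$. We claim that
\begin{equation}
\label{sandwich}
N\le R(j,k)\le N+2(j-1).
\end{equation}

If $n<N$, there are $j^2-2$ Hermitian operators on $\C^n$ with no round
subspace of dimension $k$. Together with $I$ they span an operator
system with no $k$-anticlique. Its dimension is less than $j^2$, so it
has no $j$-clique either.

Now let $n=N+2(j-1)$, and suppose that $\V$ has no $j$-clique. The
subspace $E$ of Lemma~\ref{small} has dimension at least $N$. The
compression of $\V$ to $E$ is an operator system, spanned by the
identity and at most $j^2-2$ Hermitian operators. These have a round
subspace $L\subset E$ of dimension $k$, and $L$ is a $k$-anticlique of
$\V$.

This proves (\ref{sandwich}). It remains to insert the bounds of
Theorem~\ref{round} with $m=j^2-2$.
\end{proof}

\paragraph{\it Remark.}
By (\ref{sandwich}) and Theorem~\ref{qubit} we have
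$j^2\le R(j,2)\le j^2+2j-2$. So for $k=2$ the leading constant is
determined as well.

\section{Inscribed cross-polytopes: proof of Theorem~\ref{cross}}
\label{crosses}

A {\em cross} in $\R^d$ is an unordered set of $d$ mutually orthogonal
lines through the origin. For each power of two $d$ we construct a
closed manifold $B_d$ of dimension $d-1$ that parametrizes a family of
crosses. The binary recursion is modelled on the one in Gromov's waist
theorem, cf.\ \cite{gromov}, \cite{memarian}.

Let $B_1$ be a point, carrying the only cross in $\R^1$. Given $B_d$,
let $B_{2d}$ be the quotient of $B_d\times B_d\times(\R/\pi\Z)$ by the
free involution
$$(b,b',\theta)\mapsto(b',b,\theta+\pi/2).$$
Write $\R^{2d}=\R^d\otimes\R^2$ and
$v_\theta=(\cos\theta,\sin\theta)$. The cross of $(b,b',\theta)$
consists of the lines $\ell\otimes v_\theta$, with $\ell$ in the cross
of $b$, and the lines $\ell'\otimes v_{\theta+\pi/2}$, with $\ell'$ in
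the cross of $b'$. The involution does not change this set of lines.

Let $\W_d$ be the vector bundle over $B_d$ whose fibre at $b$ consists
of the real functions with sum zero on the $d$ lines of the cross of
$b$. Its rank is $d-1$. A traceless symmetric operator $Q$ on $\R^d$
defines a section of $\W_d$, whose value on the line spanned by a unit
vector $e$ is $\langle Qe,e\rangle$. For large $c$, the zeros of this
section give regular cross-polytopes inscribed in the ellipsoid
$\langle(Q+cI)x,x\rangle=1$.

\begin{lemma}
\label{test}
For a suitable traceless symmetric $Q_d$, the corresponding section
$s_d$ of $\W_d$ has exactly one zero, and this zero is transversal.
\end{lemma}

\begin{proof}
Put $Q_1=0$ and $Q_{2d}=Q_d\otimes I+I\otimes{\rm diag}(1,-1)$. The case
$d=1$ is trivial. Suppose that $b_0$ is the only zero of $s_d$, and that
it is transversal.

A function with sum zero on the cross of $(b,b',\theta)$ is uniquely of
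the form $w+t$ on the first $d$ lines and $w'-t$ on the others, where
$w$ and $w'$ have sum zero and $t\in\R$. In these coordinates the lift
of $s_{2d}$ is
$$(b,b',\theta)\mapsto(s_d(b),s_d(b'),\cos2\theta).$$
Its zeros are $(b_0,b_0,\pi/4)$ and $(b_0,b_0,3\pi/4)$. Both are
transversal, and they represent the same point of $B_{2d}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cross}]
Choose a $C^1$ function $F:\R^d\to\R$ which is negative in the interior
of $\Omega$, positive outside $\Omega$, has non-zero gradient on
$\partial\Omega$, and equals $\|x\|^2$ outside a compact set. Consider
the bundle $\R^d\oplus\R\oplus\W_d$, of rank $2d$, over the
$2d$-manifold $\R^d\times[0,\infty)\times B_d$.

For a point $(x,r,b)$ with $r>0$, take unit vectors $e_1,\dots,e_d$ on
the lines of the cross of $b$, and put
$$g=\sum_{i=1}^d\frac{F(x+re_i)-F(x-re_i)}{2r}\,e_i,\qquad
a_i=\frac{F(x+re_i)+F(x-re_i)}2 .$$
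Let $\bar a$ be the mean of the $a_i$. Then
$\sigma=(g,\bar a,(a_i-\bar a)_i)$ is a section of our bundle,
independent of the signs and of the numbering of the $e_i$. It extends
continuously to $r=0$ with the value $(\nabla F(x),F(x),0)$, which is
never zero. Hence $\sigma(x,r,b)=0$ means that $r>0$ and that all the
points $x\pm re_i$ lie on $\partial\Omega$. We must show that $\sigma$
has a zero.

Let $\tilde F$ be a smooth Morse function that agrees with $F$ outside a
compact set and is close to $F$ in the $C^1$ norm. If it is close
enough, then $\{\tilde F\le0\}$ is homeomorphic to $\Omega$, as one sees
by pushing along a smooth vector field transversal to $\partial\Omega$.
Define the test section
$$\tilde\sigma(x,r,b)=(\nabla\tilde F(x),\ \tilde F(x)+r^2,\ s_d(b)).$$
By Lemma~\ref{test}, its zeros correspond bijectively to the critical
points of $\tilde F$ with negative value, and they are all transversal.
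By Morse theory their number is congruent to $\chi(\Omega)$ modulo $2$,
so it is odd.

Join $\sigma$ to $\tilde\sigma$ by the linear homotopy. The norm of
$(\nabla F,F)$ is bounded away from zero, so for $\tilde F$ close enough
to $F$ the homotopy has no zeros with $r=0$. Its second component is
$\|x\|^2+r^2+O(1)$ throughout, so its zeros stay in a compact set. The
mod $2$ intersection number with the zero section is invariant under
such a homotopy. It equals $1$ for $\tilde\sigma$, and therefore
$\sigma$ has a zero.

Finally, the domain bounded by an embedded sphere is acyclic by
Alexander duality, so its Euler characteristic is $1$.
\end{proof}

\paragraph{\it Remark.}
Together with \cite{karasev}, this solves the problem for smooth spheres
in every prime power dimension. We do not know the answer in the other
dimensions, the first of which is $d=6$.

\end{document}
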